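\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}\ }

\title{A Sharp Horizon for Synthetic Control\\ under Staggered Adoption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how long a pre-treatment period is needed to estimate dynamic treatment effects by synthetic control when the persistence of the outcomes is unknown. Let $T$ be the number of pre-treatment periods, $H$ the time since adoption, and $r$ the number of common factors. Untreated outcomes have stationary increments and a smooth distribution, for example any Gaussian one. We assume no mixing and do not restrict the strength of the factors. The risk of the infeasible synthetic control with known weights can be attained uniformly if and only if $T/(Hr^2)\to\infty$. If $T/(Hr^2)\to0$, no estimator has uniformly bounded error and no valid confidence interval has uniformly bounded length. The threshold does not depend on the number of donors when the weights are spread out. Without a factor structure, it holds with the number of donors in place of $r$. It is attained by averaging synthetic controls fitted on windows of all lengths.
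\end{abstract}

\section{Introduction}

When countries or states adopt a policy one after another, the effect of greatest interest is often the one seen several years after adoption. The data are usually aggregate series that move slowly and trend together. The synthetic control method of Abadie, Diamond and Hainmueller (2010) predicts the missing untreated outcomes by a weighted combination of donors. Cao, Lu and Wu (2019) extend it to staggered adoption, use not-yet-treated units, and base inference on the end-of-sample test of Andrews (2003).

Their theory fixes the number of units, the horizon and the law of the data, and lets the number $T$ of pre-treatment periods grow. This leaves two practical questions open. First, how large must $T$ be for a given horizon and donor pool? Second, is there an answer that does not depend on how persistent the data are? The second question matters even with two units. Suppose their untreated gap is the stationary process $A\cos(ht)+B\sin(ht)$, with $A$ and $B$ independent standard normals. As $h\to0$ the gap becomes linear over the sample, so the first post-treatment residual exceeds all earlier ones. The end-of-sample test then rejects a true null with probability tending to one, however large $T$ is.

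This paper answers both questions. Let $H$ be the event time of the effect and $r$ the number of common factors. Up to constants, the farthest horizon that synthetic control can reach is
\[
H\asymp T/r^2 .
\]
Well inside this horizon, one estimator is as accurate as an oracle who knows the weights, uniformly over all degrees of persistence and all factor strengths. Well beyond it, every estimator has unbounded error in the worst case. This is so even when the treated unit is a constant plus an exact convex combination of the donors plus independent noise. Theorem \ref{thm:threshold} is the formal statement. Its assumptions cover stationary, cointegrated, near-unit-root and long-memory factors at once, and the researcher need not know $r$ or which case applies.

The sufficiency proof has two parts. We first show that a suitable average of synthetic controls over window lengths has post-treatment risk at most its expected pre-treatment fit, up to an observable leverage factor. We then bound that factor. The main tool is a new inequality: the expected log determinant of the Gram matrix of an $r$-dimensional process with stationary increments grows no faster, in order, than that of the polynomials of degree $r$. No variance, eigenvalue or mixing coefficient enters. Factors that mimic polynomial trends give the matching lower bound.

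Two streams of literature are relevant. The first is the theory of synthetic control. Ben-Michael, Feller and Rothstein (2022) and Cattaneo et al.\ (2025) treat staggered adoption. Chernozhukov, W\"uthrich and Zhu (2021) and Spruk (2026) give inference under restrictions on serial dependence. Masini and Medeiros (2021), Ferman and Pinto (2021), Shi, Xi and Xie (2025) and Liu and Xu (2026) study nonstationary outcomes. Zhang, Wang and Zhang (2022) give sufficient conditions for attaining the risk of the best weights, and Chen (2023) proves regret bounds for bounded outcomes, averaged over treatment dates. To our knowledge, no earlier result gives a necessary and sufficient length of the pre-treatment period that is uniform in both persistence and factor strength.

The second stream concerns regression without mixing. Simchowitz et al.\ (2018) and Ghai et al.\ (2020) obtain bounds for linear systems that depend on the scale or conditioning of the regressors. Chen et al.\ (2026) show that scale-free regret bounds are impossible for arbitrary regressors in two or more dimensions. They recover such bounds when all conditional laws have bounded density with respect to one fixed measure, which limits persistence. Closest to our scale $T/r^2$ are extrapolation bounds for deterministic sums of $r$ sinusoids, from Tur\'an (1984) to Erd\'elyi, Musco and Musco (2020) and Zhang (2026); see also Avron et al.\ (2019) for stationary kernels. A single stationary factor can contain a continuum of frequencies. We show that $r$ such factors, with arbitrary dependence among them, nevertheless behave like $r$ sinusoids.

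Section 2 presents the method and its finite-sample guarantees. Section 3 gives the lower bound and the threshold. Section 4 concludes. Appendix A contains the proofs, and Appendix B verifies the assumptions in standard models. Throughout, $C$ is an absolute constant whose value may change.

\section{Synthetic Control Methods under Unknown Persistence}

We first reduce a staggered design to a single prediction problem. We then state the assumptions and give an estimator and a confidence interval. All results in this section hold in finite samples.

\subsection{A Rubin model}

We use the setting of Cao, Lu and Wu (2019). There are $N$ units and $T+S$ periods. Unit $i$ is untreated up to date $T_i\ge T$ and treated afterwards, with $T_i=\infty$ for never-treated units. The dates are nonrandom; dates independent of the untreated outcomes can be conditioned on. We observe $y_{i,t}=y_{i,t}(0)$ for $t\le T_i$ and $y_{i,t}=y_{i,t}(0)+\tau_{i,t}$ for $t>T_i$. The effects $\tau_{i,t}$ are unrestricted. The parameter of interest is
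\[
\gamma=\sum_{(i,t):\,T_i<t\le T+S}\ell_{i,t}\tau_{i,t}
\]
for known coefficients $\ell_{i,t}$. Its \emph{horizon} is $H=\max\{t-T_i:\ell_{i,t}\neq0\}$.

The researcher chooses $n$ \emph{comparison variables}. Each is a fixed linear combination of untreated cells with dates in $T+1,\dots,T+S$. (Lags can be included by lowering $T$.) Let $x_j\in\mathbb R^n$ be the vector of comparison variables with all dates moved back by $jH$, and let
\[
\xi_j=\sum_{i,t}\ell_{i,t}\,y_{i,t-jH}(0),\qquad K=\lfloor T/(2H)\rfloor .
\]
We assume $K\ge2$. Moving back by $H$ or more turns every cell of $\gamma$ into an untreated cell. Hence we observe $x_0,\dots,x_{2K}$ and $\xi_1,\dots,\xi_{2K}$, as well as $\sum\ell_{i,t}y_{i,t}=\gamma+\xi_0$. Estimating $\gamma$ amounts to predicting $\xi_0$.

\subsubsection{Event-time ATT}\label{sec:att}

Let $\mathcal I=\{i:T_i+H\le T+S\}$ be nonempty. The average effect on the treated at event time $H$ is $\gamma=|\mathcal I|^{-1}\sum_{i\in\mathcal I}\tau_{i,T_i+H}$. Each never-treated unit $a$ gives the comparison variable $|\mathcal I|^{-1}\sum_{i\in\mathcal I}y_{a,T_i+H}$. With one treated unit this is the usual synthetic control problem.

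\subsubsection{Not-yet-treated units and other parameters}\label{sec:all}

One may instead use every untreated cell after date $T$, including those of not-yet-treated units, as a separate comparison variable. Cumulative effects and differences between policies correspond to other choices of $\ell$. In every case $K$ depends on $H$ and not on $S$, so the roll-out may last longer than the pre-treatment period.

\subsection{Stationarity and smoothness assumptions}

Write $Y_t(0)=(y_{1,t}(0),\dots,y_{N,t}(0))'$ and $\Delta Y_t(0)=Y_t(0)-Y_{t-1}(0)$.

\begin{assumption}\label{as:stat}
$\{\Delta Y_t(0)\}_{t\in\mathbb Z}$ is strictly stationary with finite second moments.
\end{assumption}

This allows stationary levels, unit roots, unit-specific linear trends and any cointegration rank. Ergodicity is not required.

Let $\TV$ denote the total variation distance between laws. For $J\ge1$, call a random vector $Z$ with covariance matrix $\Omega$ \emph{$J$-smooth} if
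\[
\TV(Z,\,Z+\Omega v)\le J\,(v'\Omega v)^{1/2}\quad\text{for all }v .
\]
Affine images of a $J$-smooth vector are $J$-smooth. The condition therefore concerns only the shape of the law, and places no restriction on its covariance.

\begin{assumption}\label{as:smooth}
The vector that stacks $\Delta Y_2(0),\dots,\Delta Y_{T+S}(0)$ is $J$-smooth.
\end{assumption}

Every Gaussian panel satisfies this with $J=1$. Appendix B verifies it for non-Gaussian linear processes, with or without stochastic volatility.

\begin{assumption}\label{as:factor}
$x_j=\mu+\Lambda f_j+\varepsilon_j$, where $\Lambda$ is a nonrandom $n\times r$ matrix, $1\le r\le n$, and $E\Vert\varepsilon_j\Vert^2\le\nu$ for all $j$.
\end{assumption}

Assumption \ref{as:factor} always holds with $r=n$ and $\nu=0$. It says nothing about the size of the factors or their dependence on $\varepsilon_j$.

Call $\beta\in\mathbb R^n$ \emph{admissible} if $\xi_j-\beta'x_j$ is stationary with finite variance, and denote that variance by $\sigma^2(\beta)$. An oracle who knows $\beta$ and the mean of this sequence estimates $\gamma$ with mean squared error $\sigma^2(\beta)$. This is our benchmark. With the comparison variables of Section \ref{sec:all}, the limiting variance of the estimator of Cao, Lu and Wu (2019) is $\sigma^2(\beta)$ for one particular $\beta$.

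\subsection{Estimation of parameters of interest}

Fix a penalty $\lambda>0$ and let
\[
R_{l,k}=\min_{a,\beta}\ \sum_{j=l}^k(\xi_j-a-\beta'x_j)^2+\lambda\Vert\beta\Vert^2 .
\]
Let $(\widehat a_k,\widehat\beta_k)$ attain $R_{1,k}$, so that $\widehat\xi_k=\widehat a_k+\widehat\beta_k'x_0$ is the synthetic control fitted on the $k$ most recent rows. With $\tilde x_j=(1,x_j')'$, define
\[
G_k=\sum_{j=1}^k\tilde x_j\tilde x_j'+\mathrm{diag}(0,\lambda I_n),\qquad
\omega_k=\frac1{1+\tilde x_0'G_k^{-1}\tilde x_0},\qquad
\bar\omega=\frac1K\sum_{k=1}^{K-1}\omega_k .
\]
The weight $\omega_k$ is small when window $k$ must extrapolate far to reach $x_0$. The estimator is
\begin{equation}\label{eq:est}
\widehat\gamma=\sum_{i,t}\ell_{i,t}y_{i,t}-\widehat\xi,\qquad
\widehat\xi=\frac{\sum_{k=1}^{K-1}\omega_k\widehat\xi_k}{\sum_{k=1}^{K-1}\omega_k}.
\end{equation}

\begin{theorem}\label{thm:fit}
Under Assumption \ref{as:stat}, for every admissible $\beta$,
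\[
E\big[\bar\omega\,(\widehat\gamma-\gamma)^2\big]\le\frac{E[R_{1,K}]}K\le\sigma^2(\beta)+\frac{\lambda\Vert\beta\Vert^2}K .
\]
The first inequality holds even if no admissible $\beta$ exists.
\end{theorem}

That is, pre-treatment fit bounds post-treatment risk up to the observable factor $\bar\omega\in(0,1)$. The proof combines the recursive residuals of Brown, Durbin and Evans (1975) with averaging over windows. Such averaging was used by Pesaran and Timmermann (2007) against structural breaks, and by Han, Jana and Wu (2023) to predict Markov chains without a spectral gap. The longest window alone would not do. If $x_j$ is constant and $\xi_j=A\cos(\pi j/K)+B\sin(\pi j/K)$, its risk tends to $1+4/\pi^2$ times that of the oracle.

The next theorem is the main step. It shows that $\bar\omega$ is close to one once $K$ is large relative to $r^2$.

\begin{theorem}\label{thm:lev}
Suppose Assumptions \ref{as:stat}--\ref{as:factor} hold and $K\ge2r+2$. Let $\rho=r(r+\log J)/K$. Then
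\[
E\log(1/\bar\omega)\le\delta:=C\rho\log(2+1/\rho)+2\nu/\lambda .
\]
\end{theorem}

The bound involves neither the size nor the persistence of the factors. Assumption \ref{as:smooth} cannot simply be dropped. Consider a factor that is multiplied by $\vartheta$ each period and reset after a very long cycle with uniformly random phase. It is stationary, and away from the reset every $\omega_k$ tends to zero as $\vartheta\to\infty$.

\begin{corollary}\label{cor:risk}
Under the conditions of Theorem \ref{thm:lev}, let $\beta$ be admissible and $\sigma^2=\sigma^2(\beta)+\lambda\Vert\beta\Vert^2/K$. For all $c>0$ and $t>1$,
\[
E\min\{(\widehat\gamma-\gamma)^2,c\}\le\sigma^2+c\,\delta,\qquad
\Pr(|\widehat\gamma-\gamma|>t\sigma)\le\frac1t+\frac{\delta}{\log t}.
\]
If $\nu=0$, then $\widehat\gamma$ converges almost surely as $\lambda\downarrow0$, and the limit satisfies these bounds with the terms in $\lambda$ deleted.
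\end{corollary}

We refer to this limit as the estimator with $\lambda=0$. For bounded $J$, it matches every admissible $\beta$ once $K/n^2\to\infty$. Under a factor structure the condition is much weaker. If $\nu=O(n)$ and $\Vert\beta\Vert^2=O(1/n)$, then $\lambda=n\sqrt K$ matches $\beta$ once $K/r^2\to\infty$, however large $n$ is.

\subsection{Inference methods}

For $j=1,\dots,K$, let $P_j$ be the absolute error made in predicting $\xi_j$ by \eqref{eq:est}, with rows $j,\dots,j+K-1$ in place of rows $0,\dots,K-1$. These placebo errors are observed, and they have the same law as $P_0=|\widehat\gamma-\gamma|$. An ordinary empirical quantile fails when the errors drift upward, as in the introduction. We therefore require the critical value to work on every recent window.

Fix a nonrandom grid $\mathcal Q$ of $m$ positive numbers and an allowance $b\ge0$ such that $\alpha'=\alpha-(b+1)m/K>0$. Let $\widehat q$ be the smallest $q\in\mathcal Q\cup\{\infty\}$ with
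\begin{equation}\label{eq:q}
\#\{1\le j\le k:P_j>q\}\le\alpha'k+b\quad\text{for all }k=1,\dots,K .
\end{equation}

\begin{theorem}\label{thm:ci}
Under Assumption \ref{as:stat}, $\Pr(|\widehat\gamma-\gamma|\le\widehat q)\ge1-\alpha$. Moreover, for every $q\in\mathcal Q$,
\[
\Pr(\widehat q>q)\le\Pr(|\widehat\gamma-\gamma|>q)/\alpha' .
\]
\end{theorem}

Coverage comes from a deterministic count of misses, in the spirit of Gibbs and Cand\`es (2021). The second claim is what we need for the threshold, because it turns Corollary \ref{cor:risk} into a bound on the length of a valid interval.

\subsection{Implementation}

\begin{enumerate}
\item[\textsc{Step} 1.] Choose $\gamma$ and the comparison variables. Form the rows $(x_j,\xi_j)$ by moving all dates back in steps of $H$.
\item[\textsc{Step} 2.] Fit the regression on windows $k=1,\dots,K-1$ and combine the predictions by \eqref{eq:est}. Report $\bar\omega$ together with the pre-treatment fit.
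\item[\textsc{Step} 3.] Repeat Step 2 at the $K$ placebo dates, compute $\widehat q$ from \eqref{eq:q}, and report $\widehat\gamma\pm\widehat q$.
\end{enumerate}

\section{The Required Length of the Pre-treatment Period}

We now show that no method can weaken the condition $K/r^2\to\infty$.

\subsection{Design and model class}

Take any adoption schedule with $n\ge2$ never-treated units. Let $\gamma$ be the ATT at event time $H$, with the comparison variables of Section \ref{sec:att}. Fix a constant $\bar B\ge2$. For $1\le r\le n-1$, let $\mathcal P_r$ be the class of laws such that
\begin{enumerate}
\item[(i)] Assumptions \ref{as:stat}--\ref{as:factor} hold with $r$ factors, $J\le\bar B$ and $\nu\le\bar Bn$;
\item[(ii)] some admissible $\beta$ has $\sigma^2(\beta)\le1$ and $\Vert\beta\Vert^2\le\bar B/n$.
\end{enumerate}
The oracle risk is thus normalized to one. Let $\mathcal P_*$ be the larger class obtained by dropping Assumption \ref{as:factor} and the bound on $\Vert\beta\Vert$. Below, an estimator $\widetilde\gamma$ is any function of the whole observed panel.

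\subsection{Results}

\begin{theorem}\label{thm:lower}
Let $\rho_*=(r+1)^2H/(T+S)$ and
\[
v_*=1+\frac{\sinh^4(\sqrt{\rho_*}/2)}{4\rho_*}\ \ge\ 1+\frac{\rho_*}{64}.
\]
For every estimator $\widetilde\gamma$ and every bounded nondecreasing $L:[0,\infty)\to[0,\infty)$,
\[
\sup_{\mathcal P_r}E\,L(|\widetilde\gamma-\gamma|)\ge E\,L(\sqrt{v_*}\,|Z|),\qquad Z\sim N(0,1).
\]
If $H=1$ and $r<T+S$, this also holds with $v_*=\exp(\rho_*/2)$.
\end{theorem}

The laws used in the proof are favorable to synthetic control in every other respect. The untreated panel is Gaussian and stationary in levels, and the effects are nonrandom. Each $\xi_j$ is a constant plus a convex combination of the entries of $x_j$ plus an independent standard normal error. The factors can be taken to be stable ARMA processes.

Combining the upper and lower bounds gives our main result.

\begin{theorem}\label{thm:threshold}
Consider any sequence of such designs with $T/H\to\infty$ and $S=O(T)$. The numbers $N$, $n$, $r$ and $H$ may vary along the sequence. Fix $\alpha\in(0,1)$.

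(a) The limiting minimax risk
\[
\lim_{c\to\infty}\ \limsup_{T\to\infty}\ \inf_{\widetilde\gamma}\ \sup_{\mathcal P_r}\ E\min\{(\widetilde\gamma-\gamma)^2,c\}
\]
equals the oracle value $1$ if and only if $Hr^2/T\to0$.

(b) An estimator with error $O_p(1)$ uniformly over $\mathcal P_r$ exists if and only if $Hr^2/T=O(1)$. The same condition is necessary and sufficient for the existence of a confidence interval with coverage at least $1-\alpha$ and length $O_p(1)$, uniformly over $\mathcal P_r$.

(c) Suppose $H=1$ and $\sqrt T\le r\le T/8$. Then $\log(1+|\widehat\gamma-\gamma|)=O_p(r^2/T)$ uniformly over $\mathcal P_r$. Conversely, every estimator has error above $\frac12\exp\{r^2/(4(T+S))\}$ with probability more than $1/2$ under some law in $\mathcal P_r$.

The positive claims are attained by \eqref{eq:est} and \eqref{eq:q} with $\lambda=n\sqrt K$. All claims also hold for $\mathcal P_*$, with $n$ in place of $r$ and $\lambda=0$.
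\end{theorem}

That is, doubling the number of common factors divides the attainable horizon by four. Counting parameters would suggest a factor of two. The difference arises because the effect is estimated just past the end of the sample, where smooth trends have the greatest leverage.

\section{Conclusion}

Synthetic control does not need mixing conditions, a known order of integration or restrictions on factor strength. In the class studied here, it needs a pre-treatment period that is long relative to the horizon times the squared number of factors, and no method can do with less. The bound is a worst case. A given panel may be easier, and Theorem \ref{thm:fit} suggests $\bar\omega$ as a diagnostic.

The threshold is sharp, but some finer questions remain open. We have not determined the exact rate at which the excess risk vanishes. Beyond the threshold, the logarithm of the minimax error lies between the orders $\sqrt{\rho_*}$ and $\rho_*$ when $K\ge2r+2$, and we close this gap only for $H=1$. The confidence interval has the right order of length, but we claim no optimal constant and it will be conservative in short panels. Adoption dates that respond to untreated outcomes are not covered.

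\appendix
\numberwithin{equation}{section}

\section{Proofs of Results}

\begin{proof}[Proof of Theorem \ref{thm:fit}]
Write $\theta=(a,\beta')'$. The criterion defining $R_{1,k}$ equals $R_{1,k}+(\theta-\widehat\theta_k)'G_k(\theta-\widehat\theta_k)$. Adding $(\xi_0-\theta'\tilde x_0)^2$ and minimizing gives
\[
R_{0,k}-R_{1,k}=\omega_k(\xi_0-\widehat\xi_k)^2 .
\]
The intercept is not penalized, so $R_{l,k}$ depends only on the increments of the rows. These increments are stationary and square integrable. Hence $ER_{0,k}=ER_{1,k+1}<\infty$. Since $R_{1,1}=0$, summing over $k$ gives
\[
E\sum_{k=1}^{K-1}\omega_k(\xi_0-\widehat\xi_k)^2=ER_{1,K}.
\]
By Jensen's inequality the sum is at least $K\bar\omega(\xi_0-\widehat\xi)^2$, and $\xi_0-\widehat\xi=\widehat\gamma-\gamma$. For the second inequality, evaluate the criterion at $\beta$ and $a=E[\xi_1-\beta'x_1]$.
\end{proof}

The proof of Theorem \ref{thm:lev} uses three lemmas. The first says that a polynomial in a smooth vector is rarely much smaller than its coefficients. It is a rough analogue of the inequality of Carbery and Wright (2001). We use two classical facts about a real polynomial $p$ of degree at most $a$ on $\mathbb R^d$.
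\begin{itemize}
\item \emph{Chebyshev.} If $|p|\le1$ on a ball of radius $\eta$, then $|p|\le(2R/\eta)^a$ on the concentric ball of radius $R\ge\eta$.
\item \emph{Brudnyi and Ganzburg (1973).} For any ball $\mathcal B$, the fraction of its volume on which $|p|\le t$ is at most $4d\,(t/\sup_{\mathcal B}|p|)^{1/a}$.
\end{itemize}
Tensors carry the Hilbert--Schmidt norm.

\begin{lemma}\label{lem:small}
Let $W\in\mathbb R^d$ be $J$-smooth with mean zero and identity covariance. Let $F\ne0$ be a symmetric tensor of order $a\ge1$ on $\mathbb R^{d+1}$, and let $p(w)=\langle F,(1,w)^{\otimes a}\rangle$. Then
\[
E\log|p(W)|\ge\log\Vert F\Vert-Ca\log(2J(d+1)).
\]
\end{lemma}

\begin{proof}
The case $d=0$ is trivial. Let $\bar p=\sup_{\Vert w\Vert\le1}|p(w)|$ and $P(c,w)=\langle F,(c,w)^{\otimes a}\rangle$. For $\Vert w\Vert\le1$ and $c\in[1,2]$ we have $|P(c,w)|=c^a|p(w/c)|\le2^a\bar p$. Chebyshev's bound in the variable $c$ then gives $|P|\le20^a\bar p$ on the unit ball of $\mathbb R^{d+1}$. By polarization, each of the $(d+1)^a$ entries of $F$ is at most $(a^a/a!)20^a\bar p$ in absolute value. Thus
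\begin{equation}\label{eq:coef}
\Vert F\Vert\le(55\sqrt{d+1})^a\,\bar p .
\end{equation}

Let $\epsilon,\eta\in(0,1]$. By Chebyshev's bound, the supremum of $|p|$ on the ball of radius $\eta$ about $w$ is at least $\bar p\,[\eta/(2+2\Vert w\Vert)]^a$. Let $V$ be independent of $W$ and uniform on the ball of radius $\eta$ about zero. Smoothness gives $\TV(W,W+V)\le J\eta$. Applying the Brudnyi--Ganzburg bound conditionally on $W$,
\[
\Pr(|p(W)|\le\epsilon^a\bar p)\le J\eta+\frac{8d\epsilon}\eta E[1+\Vert W\Vert]\le J\eta+\frac{16d^{3/2}\epsilon}\eta .
\]
With $\eta=\sqrt\epsilon$ this is at most $17Jd^{3/2}\sqrt\epsilon$. Integrating the tail,
\[
a^{-1}E\log(\bar p/|p(W)|)\le2\log(17Jd^{3/2})+2 .
\]
Combine this with \eqref{eq:coef}.
\end{proof}

The second lemma is a determinant form of Tur\'an's (1984) lemma. Write $[k]=\{0,\dots,k-1\}$ and $\varphi_j(\zeta)=\sum_{i=0}^{j-1}\zeta^i$. For a set $I$ of $a+1$ nonnegative integers, let $f_I(\zeta_1,\dots,\zeta_a)$ be the determinant with rows
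\[
z_j=(1,\varphi_j(\zeta_1),\dots,\varphi_j(\zeta_a)),\qquad j\in I .
\]

\begin{lemma}\label{lem:turan}
Let $r\ge1$, $0\le a\le r$, $r+1\le k\le K$ and $|\zeta_1|=\dots=|\zeta_a|=1$. Then
\[
\max_{I\subset[K]}|f_I|\le(22K/k)^{r(r+1)}\max_{I\subset[k]}|f_I| .
\]
\end{lemma}

\begin{proof}
Let $u=\lfloor k/(r+1)\rfloor\ge k/(4r)$. Write $j\in[K]$ as $j'+mu$ with $0\le j'<u$ and $0\le m\le4rK/k$. The sequence $m\mapsto z_{j'+mu}$ satisfies the linear recurrence with characteristic polynomial
\[
\chi(X)=\prod_{l=0}^a(X-X_l),\qquad X_0=1,\quad X_l=\zeta_l^u .
\]
Indeed, $\varphi_{j'+mu}(\zeta_l)$ is a combination of $1$ and $X_l^m$ if $\zeta_l\ne1$. If $\zeta_l=1$, it is affine in $m$ and $\chi$ has a multiple root at $1$.

Therefore $z_j=\sum_{i=0}^ac_iz_{j'+iu}$, where $\sum c_iX^i$ is the remainder of $X^m$ modulo $\chi$. All the indices $j'+iu$ lie in $[k]$. By Newton's formula, the remainder is $\sum_{i=0}^ad_i\prod_{l<i}(X-X_l)$, where $d_i$ is the divided difference of $X^m$ at $X_0,\dots,X_i$. This divided difference is a sum of $\binom mi$ monomials of modulus one. Hence
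\[
\sum_i|c_i|\le\sum_{i=0}^r\binom mi2^i\le(8K/k)^r\sum_{i=0}^r\frac{r^i}{i!}\le(22K/k)^r .
\]
Expand each of the at most $r+1$ rows of $f_I$ in this way.
\end{proof}

The third lemma is the determinant inequality. A minor formed from $a$ series is a polynomial of degree $a$ in the data. It can therefore be decomposed into terms that involve only $a$ frequencies at a time, however rich the spectrum is.

\begin{lemma}\label{lem:det}
Let $g_j\in\mathbb R^r$, $j\in\mathbb Z$, have strictly stationary, square integrable increments. Suppose the stacked increments of $g_0,\dots,g_{K-1}$ are $J$-smooth. For $\lambda>0$, let
\[
\mathcal D_k=\det\Big(\sum_{j\in[k]}(1,g_j')'(1,g_j')+\mathrm{diag}(0,\lambda I_r)\Big).
\]
Then, for $r+1\le k\le K$,
\[
E\log\mathcal D_K-E\log\mathcal D_k\le2r(r+1)\log(22K/k)+Cr\log(2JK).
\]
\end{lemma}

\begin{proof}
We replace $\mathcal D_k$ by a nonrandom quantity $\Psi_k$ and then bound the growth of $\Psi_k$.

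\step1 For $A\subset\{1,\dots,r\}$ with $|A|=a$ and $I=\{j_0<\dots<j_a\}$, let $D_{A,I}$ be the determinant with rows $(1,(g_{i,j})_{i\in A})$, $j\in I$. Expansion in principal minors and the Cauchy--Binet formula give
\[
\mathcal D_k=\sum_A\lambda^{r-|A|}\sum_{I\subset[k]}D_{A,I}^2 .
\]
Let $W=(W_1,\dots,W_d)$ be an orthonormal basis, in $L^2$, for the span of the centered increments of $g_0,\dots,g_{K-1}$. Then $d+1\le rK$ and $W$ is $J$-smooth. Identify the span of $1,W_1,\dots,W_d$ with $\mathbb R^{d+1}$. Subtracting the first row of the determinant from the others shows that
\[
D_{A,I}=\langle F_{A,I},(1,W)^{\otimes a}\rangle,\qquad
F_{A,I}=\mathrm{Sym}\sum_\pi\mathrm{sgn}(\pi)\bigotimes_{l=1}^a\big(g_{\pi(l),j_l}-g_{\pi(l),j_0}\big).
\]
Here $\pi$ ranges over the orderings of $A$, and $\mathrm{Sym}$ averages over permutations of the tensor factors. The tensor $F_{A,I}$ is nonrandom, because each factor is regarded as a vector in $L^2$. For $a=0$, set $F_{A,I}=1$. Define
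\[
\Psi_k=\sum_A\lambda^{r-|A|}\sum_{I\subset[k]}\Vert F_{A,I}\Vert^2>0 .
\]

\step2 By Cauchy--Schwarz, $\mathcal D_K\le\Psi_K(1+\Vert W\Vert^2)^r$. Hence
\begin{equation}\label{eq:up}
E\log\mathcal D_K\le\log\Psi_K+r\log(d+1).
\end{equation}
The ratio $\mathcal D_k/\Psi_k$ is a weighted average, with nonrandom weights, of the variables $D_{A,I}^2/\Vert F_{A,I}\Vert^2$ with $F_{A,I}\ne0$. Concavity of the logarithm and Lemma \ref{lem:small} give
\begin{equation}\label{eq:down}
E\log\mathcal D_k\ge\log\Psi_k-Cr\log(2J(d+1)).
\end{equation}

\step3 By stationarity, the shift $U$ is unitary on the $L^2$ space of the increment process, and $g_{i,j}-g_{i,0}=\varphi_j(U)(g_{i,1}-g_{i,0})$. Let $U_l$ act as $U$ on the $l$-th tensor factor, and put
\[
\Theta_A=\sum_\pi\mathrm{sgn}(\pi)\bigotimes_{l=1}^a\big(g_{\pi(l),1}-g_{\pi(l),0}\big),\qquad\psi_l=\varphi_{j_l}-\varphi_{j_0}.
\]
Then $F_{A,I}=\mathrm{Sym}[\psi_1(U_1)\cdots\psi_a(U_a)\Theta_A]$. The tensor $\Theta_A$ is antisymmetric, so
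\[
F_{A,I}=\frac1{a!}\sum_\varsigma\mathrm{sgn}(\varsigma)\prod_{l=1}^a\psi_l(U_{\varsigma(l)})\,\Theta_A=\frac1{a!}f_I(U_1,\dots,U_a)\,\Theta_A ,
\]
where $\varsigma$ ranges over permutations of $\{1,\dots,a\}$. The $U_l$ are commuting unitary operators. By the spectral theorem, there is a finite positive measure $\mu_A$ on the $a$-torus, not depending on $I$, such that
\[
\Vert F_{A,I}\Vert^2=\int|f_I|^2\,d\mu_A .
\]
There are at most $K^{r+1}$ sets $I\subset[K]$ of size $a+1$. Applying Lemma \ref{lem:turan} under the integral and summing over $A$ gives
\[
\Psi_K\le K^{r+1}(22K/k)^{2r(r+1)}\Psi_k .
\]
Together with \eqref{eq:up}, \eqref{eq:down} and $d+1\le K^2$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lev}]
Let $\Sigma_k$ be the matrix of centered sums of squares of $x_1,\dots,x_k$, and let $\Phi(k)=E\log\det G_k$. The quantity $\det G_k=k\det(\Sigma_k+\lambda I)$ depends only on increments. Also $1/\omega_k=\det(G_k+\tilde x_0\tilde x_0')/\det G_k$. By stationarity,
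\begin{equation}\label{eq:tel}
E\log(1/\omega_k)=\Phi(k+1)-\Phi(k).
\end{equation}

Choose an orthogonal matrix $(Q_1,Q_2)$ such that the $r$ columns of $Q_1$ span a space containing the columns of $\Lambda$. Taking a Schur complement gives
\[
\det(\Sigma_k+\lambda I)\ge\lambda^{n-r}\det(Q_1'\Sigma_kQ_1+\lambda I).
\]
Fischer's inequality gives
\[
\det(\Sigma_K+\lambda I)\le\lambda^{n-r}\det(Q_1'\Sigma_KQ_1+\lambda I)\exp\{\mathrm{tr}(Q_2'\Sigma_KQ_2)/\lambda\}.
\]
By Assumption \ref{as:factor}, $E\,\mathrm{tr}(Q_2'\Sigma_KQ_2)\le K\nu$. Lemma \ref{lem:det} applied to $g_j=Q_1'x_j$ now yields, for $r+1\le k\le K$,
\begin{equation}\label{eq:growth}
\Phi(K)-\Phi(k)\le4r^2\log(22K/k)+Cr\log(2JK)+K\nu/\lambda .
\end{equation}

Put $D=r(r+\log J)=\rho K$ and $k_0=\min\{\lceil2D\rceil,\lfloor K/2\rfloor\}$, so that $k_0\ge r+1$. Discard the terms with $k<k_0$ from $\bar\omega$, and bound the arithmetic mean of the others by their geometric mean. By \eqref{eq:tel},
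\[
E\log(1/\bar\omega)\le\log\frac K{K-k_0}+\frac{\Phi(K)-\Phi(k_0)}{K-k_0}\le6\rho+\frac2K\{\Phi(K)-\Phi(k_0)\}.
\]
We have $K/k_0\le3+1/\rho$. Also $r\log(2JK)=r\log(2J)+r\log D+r\log(1/\rho)\le CD\log(2+1/\rho)$. Inserting these bounds in \eqref{eq:growth} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:risk}]
Write $e=\widehat\gamma-\gamma$. The first bound follows from $\min\{e^2,c\}\le\bar\omega e^2+(1-\bar\omega)c$ and $1-\bar\omega\le\log(1/\bar\omega)$. If $|e|>t\sigma$, then $\bar\omega e^2>t\sigma^2$ or $\bar\omega<1/t$, so Markov's inequality gives the second.

As $\lambda\downarrow0$, each $\widehat\beta_k$ converges to the minimum-norm least squares slope and each $\omega_k$ decreases. If $\nu=0$, monotone convergence extends Theorem \ref{thm:lev} to the limit. In particular the limit of $\bar\omega$ is almost surely positive, so $\widehat\gamma$ converges. Fatou's lemma extends Theorem \ref{thm:fit}.
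\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ci}]
Define $P_j$ for all $j\in\mathbb Z$. It is a fixed function of the increments of rows $j,\dots,j+K-1$, so $\{P_j\}$ is stationary. Let $q_j$ be given by \eqref{eq:q} applied to $P_{j+1},\dots,P_{j+K}$, so that $q_0=\widehat q$. Call $j$ a miss if $P_j>q_j$.

Consider the misses in $\{1,\dots,u\}$, where $u\le K$. If there are any, let $q\in\mathcal Q$ be the least value of $q_j$ among them, and let $j_1$ be the smallest miss with $q_{j_1}=q$. Every miss $j\in(j_1,u]$ has $P_j>q$. By the definition of $q_{j_1}$, the interval $[j_1,u]$ therefore contains at most $\alpha'(u-j_1)+b+1$ misses. Every miss in $\{1,\dots,j_1-1\}$ has $q_j>q$.

Start from $u=K$ and repeat with $u=j_1-1$. The process stops after at most $m$ rounds. So $\{1,\dots,K\}$ contains at most $\alpha'K+(b+1)m=\alpha K$ misses. Taking expectations and using stationarity gives $\Pr(P_0>q_0)\le\alpha$.

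If $\widehat q>q\in\mathcal Q$, then $k^{-1}\#\{1\le j\le k:P_j>q\}>\alpha'$ for some $k$. By the maximal ergodic inequality, this event has probability at most $\Pr(P_0>q)/\alpha'$. The argument applies equally to the estimator with $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $M=T+S$. For any series $z_t$, write $\bar z(s)=|\mathcal I|^{-1}\sum_{i\in\mathcal I}z_{T_i+s}$.

\step1 \emph{The model.} Let $A_a$, $B_a$, $\varepsilon_{a,t}$ and $\eta_s$ be independent standard normals. Put $F_a(t)=A_a\cos(at)+B_a\sin(at)$ for $a\le r$, and $F_a=0$ for $a>r$. For $\kappa,h>0$, the never-treated units $a=1,\dots,n$ follow
\[
y_{a,t}(0)=\kappa^2f_{a,t}+\varepsilon_{a,t},\qquad f_{a,t}=F_a(ht).
\]
Each unit $i\in\mathcal I$ has $y_{i,t}(0)=X_{t-T_i}$, where
\[
X_s=w_0+\sum_{a=1}^nw_a\bar y_a(s)+u_s,\qquad u_s=H^{-1/2}\sum_{l=0}^{H-1}\eta_{s-l}.
\]
All other units have $y_{i,t}(0)=0$. For fixed $w$ the untreated panel is stationary and Gaussian, and Assumption \ref{as:factor} holds with $\nu=n$. Moreover $\xi_j-w_0-\sum_aw_ax_{a,j}=u_{H-jH}$ has variance one. Hence the law is in $\mathcal P_r$ whenever $\sum_{a\ge1}w_a^2\le2/n$.

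We put a prior on $(w,\tau)$ using further independent standard normals $\theta_0,\dots,\theta_r$ and $\theta_{i,t}$:
\[
w_0=\kappa\theta_0,\qquad w_a=\frac1n+\frac{\theta_a}\kappa\ \ (1\le a\le r),\qquad w_n=\frac1n-\sum_{a=1}^r\frac{\theta_a}\kappa,\qquad\tau_{i,t}=\kappa\theta_{i,t}.
\]
The other weights equal $1/n$. As $\kappa\to\infty$, the prior probability that $(w_1,\dots,w_n)$ is a vector of convex weights with squared norm at most $2/n$ tends to one.

Reveal $(A,B,\varepsilon)$ to the statistician. Given these, the data and $\gamma$ are affine functions of the standard normal vector $(\theta,\eta)$. The posterior of $\gamma$ is therefore normal, with variance
\begin{equation}\label{eq:post}
v_{\kappa,h}=\sup\frac{(\text{change in }\gamma)^2}{\Vert\text{change in }(\theta,\eta)\Vert^2},
\end{equation}
where the supremum is over nonzero changes that leave the data fixed. Let $\bar L(v)=E\,L(\sqrt v|Z|)$, which is nondecreasing and continuous on $(0,\infty)$. A normal posterior is symmetric and unimodal, so its mean minimizes the posterior loss. Hence, for each $h$,
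\begin{equation}\label{eq:bayes}
\sup_{\mathcal P_r}E\,L(|\widetilde\gamma-\gamma|)\ge\liminf_{\kappa\to\infty}E\,\bar L(v_{\kappa,h}).
\end{equation}

\step2 \emph{The factors mimic polynomials.} The determinant of $(F_a^{(l)}(0))_{a,l=1}^r$ is a polynomial in $(A,B)$. At the complex point $A_a=1$, $B_a=\mathrm i$ it equals $\det[(\mathrm ia)^l]\ne0$. So it is almost surely nonzero. On that event, for each $l\le r$, some linear combination of $1,F_1,\dots,F_r$ equals $t^l+O(t^{r+1})$ near zero. Evaluate it at $ht$ and divide by $h^l$; the result tends to $t^l$ as $h\to0$. The averaging $z\mapsto\bar z$ maps $t^l$ to a monic polynomial of degree $l$. Thus, for every polynomial $p$ of degree at most $r$, there are coefficients $c_a(h)$ such that
\[
c_0(h)+\sum_{a=1}^rc_a(h)\bar f_a(s)\to p(s)\quad\text{for every }s,\text{ as }h\to0 .
\]

\step3 \emph{The posterior variance.} For a polynomial $q$ of degree at most $r$, set
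\[
p(s)=\frac1H\sum_{l=0}^{H-1}q(s-l),\qquad\mathcal E(q)=\frac1H\sum_{s=1-M}^0q(s)^2 .
\]
The untreated observations of the units in $\mathcal I$ are the $X_s$ with $1-\max_{i\in\mathcal I}T_i\le s\le0$. Since $T_i\le M-H$, they involve $\eta_s$ only for $1-M\le s\le0$. We construct a change as in \eqref{eq:post}. Below, $o(1)$ refers to letting $\kappa\to\infty$ and then $h\to0$.
\begin{itemize}
\item Increase $\theta_a$ by $c_a(h)/\kappa$ for $0\le a\le r$. This has norm $o(1)$ and raises $X_s$ by $p(s)+o(1)$.
\item Decrease $\eta_s$ by $q(s)/\sqrt H$ for $1-M\le s\le0$. This lowers each untreated $X_s$ by $p(s)$. The map from these $\eta_s$ to the untreated $u_s$ is onto, so a further change of size $o(1)$ restores the untreated observations exactly. The error $u_H$ is not affected.
\item Increase $\eta_1,\dots,\eta_H$ by $1/\sqrt H$ each. This has norm one, raises $u_H$ by one, and affects no untreated observation.
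\item Change the $\theta_{i,t}$ so as to restore the treated observations. This has norm $o(1)$.
\end{itemize}
The data are unchanged, $\gamma$ falls by $1+p(H)+o(1)$, and the total squared norm is $1+\mathcal E(q)+o(1)$. Suppose $\mathcal E(q)>0$, and apply this construction to $q$ multiplied by $p(H)/\mathcal E(q)$. We obtain, almost surely,
\[
\liminf_{h\to0}\liminf_{\kappa\to\infty}v_{\kappa,h}\ge1+p(H)^2/\mathcal E(q).
\]
By \eqref{eq:bayes} and Fatou's lemma, it remains to find $q$ with $1+p(H)^2/\mathcal E(q)\ge v_*$.

\step4 \emph{The polynomial.} Let $k=r+1$ and let $\mathcal T_k$ be the Chebyshev polynomial of degree $k$. Take
\[
q(s)=\frac{\mathcal T_k(z)-1}{z-1},\qquad z=1+\frac{2s-1}M ,
\]
which has degree $r$. For $s=1-j$ with $1\le j\le M$, we have $z\in(-1,1)$ and $|q(s)|\le\min\{k^2,2M/j\}$. Therefore
\[
H\,\mathcal E(q)\le\int_0^\infty\min\{k^2,2M/y\}^2\,dy=4Mk^2 .
\]
For $s\ge1$, write $z=\cosh2\vartheta$, so that $\sinh^2\vartheta=(2s-1)/(2M)$. Then $q(s)=\sinh^2(k\vartheta)/\sinh^2\vartheta$, which is positive and increasing in $\vartheta$. At least half of $s=1,\dots,H$ have $\vartheta\ge\vartheta_0$, where $\sinh^2\vartheta_0=H/(2M)\le1/2$. Since $\vartheta_0\ge\sinh(\vartheta_0)/\sqrt2$, we have $k\vartheta_0\ge\sqrt{\rho_*}/2$. Hence
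\[
p(H)\ge\frac MH\sinh^2(\sqrt{\rho_*}/2),\qquad\frac{p(H)^2}{\mathcal E(q)}\ge\frac{\sinh^4(\sqrt{\rho_*}/2)}{4\rho_*}.
\]

Now let $H=1$ and $r<M$. The maximum of $1+q(1)^2/\mathcal E(q)$ is the ratio of the Gram determinants of $1,s,\dots,s^r$ on $M+1$ and on $M$ consecutive integers. The monic orthogonal polynomial of degree $l$ on $M$ consecutive integers has squared norm $(M+l)!/(M-l-1)!$, times a constant depending only on $l$ (Szeg\H o, 1975, Section 2.8). The ratio is therefore
\[
\prod_{l=0}^r\frac{M+1+l}{M-l}\ge\exp\Big(\sum_{l=0}^r\frac{2l+1}{2M}\Big)=\exp(\rho_*/2).
\]

Finally, replace the autocovariance $\cos(aht)$ of $f_a$ by $\varrho^{|t|}\cos(aht)$ with $0<\varrho<1$. This gives a stable ARMA process. The data involve finitely many donor values, whose Gaussian law is nonsingular because of $\varepsilon$. So the law of the data converges in total variation as $\varrho\uparrow1$, and the bound also holds over panels with such factors.
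\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Along the sequence $K\to\infty$, and $\rho$ and $\rho_*$ are both of exact order $Hr^2/T$. In each positive claim, $K\ge2r+2$ eventually. With $\lambda=n\sqrt K$, Corollary \ref{cor:risk} applies uniformly over $\mathcal P_r$, with
\[
\sigma^2\le1+\bar B/\sqrt K,\qquad\delta\le C\rho\log(2+1/\rho)+2\bar B/\sqrt K .
\]
This gives the positive claims about estimation in (a), (b) and (c). For the interval, use Theorem \ref{thm:ci} with $b=0$ and $\mathcal Q=\{2^l:0\le l<\lfloor\alpha K/2\rfloor\}$, so that $\alpha'\ge\alpha/2$.

For the converse in (a), apply Theorem \ref{thm:lower} with $L(x)=\min\{x^2,c\}$. The limiting minimax risk is at least $1+\limsup\rho_*/64$.

For the converse in (b), pass to a subsequence along which $\rho_*\to\infty$, so that $v_*\to\infty$. Taking $L(x)=1\{x>t\}$ shows that $\sup_{\mathcal P_r}\Pr(|\widetilde\gamma-\gamma|>t)\to1$ for every $t$ and every estimator. Now let $\widetilde\gamma$ be the midpoint of a valid interval, or zero if the interval is unbounded. Its length exceeds $2t$ with probability at least $\Pr(|\widetilde\gamma-\gamma|>t)-\alpha$, so it is not uniformly $O_p(1)$.

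For the converse in (c), use $v_*=\exp(\rho_*/2)$ and $\Pr(|Z|>1/2)>0.6$.

For $\mathcal P_*$, the upper bounds follow from Corollary \ref{cor:risk} with $r=n$, $\nu=0$ and $\lambda=0$. The lower bounds follow from $\mathcal P_{n-1}\subset\mathcal P_*$.
\end{proof}

\section{Primitive Assumptions}

This appendix gives standard models that satisfy the assumptions of Section 2.

\begin{condition}[Gaussian increments]\label{c:gauss}
$\{\Delta Y_t(0)\}$ is a stationary Gaussian process with arbitrary mean and spectral measure.
\end{condition}

\begin{condition}[linear increments]\label{c:lin}
$\Delta Y_t(0)=\mu_\Delta+\sum_{l\in\mathbb Z}C_l\eta_{t-l}$ with $\sum_l\Vert C_l\Vert_F^2<\infty$ and $\eta_{i,t}=s_{i,t}\zeta_{i,t}$. The $\zeta_{i,t}$ are i.i.d.\ with mean zero, variance one and finite Fisher information $I_\zeta$ for location. The volatilities $\{s_t\}$ are strictly stationary and independent of $\zeta$, with $Es_{i,t}^2=1$ and $s_{i,t}\ge s_0>0$.
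\end{condition}

These conditions cover stationary and cointegrated VARMA models with roots arbitrarily close to the unit circle, fractional integration of order below $3/2$, and Student-$t$ innovations with finite variance.

\begin{lemma}
(a) Condition \ref{c:gauss} implies Assumptions \ref{as:stat} and \ref{as:smooth} with $J=1$. Condition \ref{c:lin} implies them with $J=\max\{1,\sqrt{I_\zeta}/(2s_0)\}$.

(b) Suppose the donors follow $y_{i,t}(0)=\mu_i+\Lambda_i'f_t+\varepsilon_{i,t}$, with $r_0\ge1$ factors, nonrandom loadings and $E\varepsilon_{i,t}^2\le\bar v$. Then Assumption \ref{as:factor} holds with $\nu=n\bar v$. One may take $r=\min\{n,r_0\}$ for the comparison variables of Section \ref{sec:att}, and $r=\min\{n,r_0d\}$ for individual cells drawn from $d$ distinct dates.
\end{lemma}

\begin{proof}
(a) Assumption \ref{as:stat} is immediate. Under Condition \ref{c:lin}, the stacked increments are $Z=EZ+A\eta$ with $\Omega=AA'$. Thus $Z+\Omega v=EZ+A(\eta+A'v)$, and $\Vert A'v\Vert^2=v'\Omega v$. A density $\phi$ with Fisher information $I_\zeta$ satisfies
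\[
\int\Big(\sqrt{\phi(x)}-\sqrt{\phi(x-t)}\Big)^2dx\le I_\zeta t^2/4 .
\]
This squared Hellinger distance is subadditive over independent coordinates, and its square root bounds total variation. Conditioning on the volatilities gives $\TV(\eta,\eta+A'v)\le\sqrt{I_\zeta}\Vert A'v\Vert/(2s_0)$. A Gaussian vector has the same representation with $I_\zeta=s_0=1$.

(b) In the first case, average $f_t$ and $\varepsilon_{i,t}$ over the dates involved. In the second, stack the $d$ factor vectors. If the resulting dimension exceeds $n$, take $\Lambda=I_n$.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abadie, A., A. Diamond and J. Hainmueller (2010). Synthetic control methods for comparative case studies. \emph{Journal of the American Statistical Association} 105.

Andrews, D. W. K. (2003). End-of-sample instability tests. \emph{Econometrica} 71.

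Avron, H., M. Kapralov, C. Musco, C. Musco, A. Velingker and A. Zandieh (2019). A universal sampling method for reconstructing signals with simple Fourier transforms. \emph{STOC}; arXiv:1812.08723.

Ben-Michael, E., A. Feller and J. Rothstein (2022). Synthetic controls with staggered adoption. \emph{Journal of the Royal Statistical Society B} 84.

Brown, R. L., J. Durbin and J. M. Evans (1975). Techniques for testing the constancy of regression relationships over time. \emph{Journal of the Royal Statistical Society B} 37.

Brudnyi, Yu. A. and M. I. Ganzburg (1973). On an extremal problem for polynomials in $n$ variables. \emph{Mathematics of the USSR-Izvestiya} 7.

Cao, J., S. Lu and H. Wu (2019). Synthetic control inference for staggered adoption. arXiv:1912.06320, revised version.

Carbery, A. and J. Wright (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. \emph{Mathematical Research Letters} 8.

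Cattaneo, M. D., Y. Feng, F. Palomba and R. Titiunik (2025). Uncertainty quantification in synthetic controls with staggered treatment adoption. \emph{Review of Economics and Statistics}.

Chen, F., J. Qian, A. Rakhlin and N. Zhivotovskiy (2026). Self-normalized martingales and uniform regret bounds for linear regression. arXiv:2605.01628.

Chen, J. (2023). Synthetic control as online linear regression. \emph{Econometrica} 91.

Chernozhukov, V., K. W\"uthrich and Y. Zhu (2021). An exact and robust conformal inference method for counterfactual and synthetic controls. \emph{Journal of the American Statistical Association} 116.

Erd\'elyi, T., C. Musco and C. Musco (2020). Fourier sparse leverage scores and approximate kernel learning. arXiv:2006.07340.

Ferman, B. and C. Pinto (2021). Synthetic controls with imperfect pretreatment fit. \emph{Quantitative Economics} 12.

Ghai, U., H. Lee, K. Singh, C. Zhang and Y. Zhang (2020). No-regret prediction in marginally stable systems. arXiv:2002.02064.

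Gibbs, I. and E. Cand\`es (2021). Adaptive conformal inference under distribution shift. \emph{NeurIPS}.

Han, Y., S. Jana and Y. Wu (2023). Optimal prediction of Markov chains with and without spectral gap. \emph{IEEE Transactions on Information Theory} 69.

Liu, Z. and Y. Xu (2026). The harmonic synthetic control method. arXiv:2605.20359.

Masini, R. and M. C. Medeiros (2021). Counterfactual analysis with artificial controls: inference, high dimensions, and nonstationarity. \emph{Journal of the American Statistical Association} 116.

Pesaran, M. H. and A. Timmermann (2007). Selection of estimation window in the presence of breaks. \emph{Journal of Econometrics} 137.

Shi, Z., J. Xi and H. Xie (2025). A synthetic business cycle approach to counterfactual analysis with nonstationary macroeconomic data. arXiv:2505.22388.

Simchowitz, M., H. Mania, S. Tu, M. I. Jordan and B. Recht (2018). Learning without mixing: towards a sharp analysis of linear system identification. arXiv:1802.08334.

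Spruk, R. (2026). Honest inference for synthetic controls with imperfect fit: time-split validity and the choice of anchor. arXiv:2610.32383.

Szeg\H o, G. (1975). \emph{Orthogonal Polynomials}, 4th ed. American Mathematical Society.

Tur\'an, P. (1984). \emph{On a New Method of Analysis and Its Applications}. Wiley.

Zhang, R. (2026). Optimal extrapolation bounds for sparse Fourier sums. arXiv:2607.10501.

Zhang, X., W. Wang and X. Zhang (2022). Asymptotic properties of the synthetic control method. arXiv:2211.12095.

\endgroup
\end{document}
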